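# Delayed collapses of trapped BECs at exponentially small amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the attractive Gross-Pitaevskii equation in a harmonic trap show that waves too weak to collapse directly can do so after many bounces. The effect grows with the dimension and resembles the instability of Anti-de Sitter space. We prove that it occurs when the dimension $d$ is large. For an explicit sum of two Gaussians, every amplitude $\epsilon$ between $1/200$ and an exponentially small function of $d$ leads to collapse. The collapse time is at least $\epsilon^{-2}/3$. At the lower end of the range it is at most $\epsilon^{-2-\delta}$, where $\delta>0$ can be chosen arbitrarily small. The proof concerns the full equation and requires no fine tuning of the data.

## I. Introduction

The Gross-Pitaevskii equation (GPE) describes dilute Bose-Einstein condensates (BECs). With attractive interactions, its solutions can diverge in finite time [1]. The classical proofs use the virial identity [2], which in a harmonic trap gives collapse within the first oscillation [3]. Blow-up is also known near unstable standing waves [4]. Both mechanisms require a strong nonlinearity from the start.

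Gravity suggests another route. Bizoń and Rostworowski [5] found numerically that a scalar pulse of small amplitude $\epsilon$ in Anti-de Sitter (AdS) space forms a black hole after a time of order $\epsilon^{-2}$. Moschidis proved the instability of AdS for massless Vlasov matter [6], and weak turbulence has recently been established for model waves on Schwarzschild-AdS [7].

Biasi, Mas and Paredes [8] observed similar behavior in the trapped GPE. In their simulations, Gaussian data below the threshold for direct collapse become singular after several bounces. This happens in a narrow window of amplitudes for $d=3$ and down to much smaller ones for $d=7$, and they suggested that large $d$ favors the process. Later work has treated delayed collapse numerically and variationally [9], and has analyzed the standing waves in high dimensions [10]. Rigorous energy cascades are known on the torus [11] and in specially constructed resonant systems [12]. To our knowledge, collapse of a weakly nonlinear wave has not been proved for the trapped GPE in any dimension.

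Here we prove it for large $d$. We take a narrow pulse on top of a dilute condensate, vary the overall amplitude as in [8], and bound the collapse time from both sides. The proof has three ingredients.

- Koornwinder's positivity theorem [13] turns the mode couplings into probabilities. This controls the perturbative series uniformly in $d$.
- One term of the series grows resonantly and becomes very large at the origin. Isolating such a term is an idea familiar from norm inflation [14].
- A Morawetz inequality shows that a regular solution must follow the series away from the origin, and also that it cannot contain that term. Multiplier estimates of this type are classical [15]; the essential feature here is a nearly Gaussian weight adapted to large $d$.

The scope of the result should be clear. The smallest amplitude that we reach is exponentially small in $d$, but it is positive for each $d$. We do not prove collapse as $\epsilon\to0$ in a fixed dimension, and we do not cover $d=3$ or $d=7$.

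## II. Formalism

In the units of [8], a radial wavefunction obeys
$$
i\partial_t\psi=\mathcal H\psi-|\psi|^2\psi,\qquad \mathcal H=-\tfrac12\partial_r^2-\tfrac{d-1}{2r}\partial_r+\tfrac12r^2 .\tag{1}
$$
By the standard local theory, radial Schwartz data give a unique Schwartz solution on a maximal interval $[0,t_c)$. If $t_c<\infty$, then $\sup_r|\psi|$ is unbounded as $t\to t_c$, and we speak of collapse. The norm $\|\psi\|^2=\int_0^\infty|\psi|^2r^{d-1}dr$ is conserved. One bounce takes a time $\pi$.

**Theorem.** *For every integer $K\ge1$ there is $\theta_K>0$ with the following property. Let $0<\theta\le\theta_K$, let $d\ge d_0(K,\theta)$, and put $\Lambda=e^{\theta d}$. For every $\epsilon\in[\Lambda^{-K},1/200]$, the solution of (1) with*
$$
\psi(0,r)=\epsilon\left(e^{-dr^2/2}+\Lambda^{-1}e^{-r^2/2}\right)\tag{2}
$$
*collapses, and*
$$
\frac{1}{3\epsilon^2}\le t_c\le\frac{\Lambda^2}{8\epsilon^2}.\tag{3}
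$$
*The upper bound holds for all data in a neighborhood of (2) in the radial Schwartz space.*

We call the two terms of (2) the pulse and the condensate, and write $\eta=\epsilon/\Lambda$.

### Modes

Let $\nu=d/2-1\geq0$. We normalize the oscillator modes at the origin:
$$
e_l(r)=\frac{L_l^\nu(r^2)}{L_l^\nu(0)}e^{-r^2/2},\qquad \mathcal He_l=(2l+d/2)e_l .
$$
Then $|e_l|\le e_l(0)=1$ [16]. Write $f=\sum_l\hat f(l)e_l$, and define the couplings by $e_ie_je_h=\sum_lS^l_{ijh}e_l$.

Koornwinder [13] proved that, for $\nu\ge0$ and $0\le\lambda\le1$, the product $L_i^\nu(\lambda x)L_j^\nu((1-\lambda)x)$ is a combination of the $L_m^\nu(x)$ with nonnegative coefficients. Take $\lambda=1/2$ and $x=2r^2$. Both $e_ie_j$ and $e_he_l$ are then nonnegative combinations of the orthogonal functions $L^\nu_m(2r^2)e^{-r^2}$, so their inner product is nonnegative. Evaluating the expansion at $r=0$ as well, we obtain
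$$
S^l_{ijh}\ge0,\qquad \sum_lS^l_{ijh}=1.\tag{4}
$$

For $\kappa\ge1$, the Laguerre generating function shows that the coefficients of $G_\kappa=e^{-\kappa r^2/2}$ form the probability distribution
$$
P_\kappa(l)=(1-\xi)^{d/2}\binom{l+\nu}{l}\xi^l,\qquad \xi=\frac{\kappa-1}{\kappa+1},\tag{5}
$$
whose mean is $d(\kappa-1)/4$.

Write $f\prec g$ if $|\hat f(l)|\le\hat g(l)$ for all $l$. This relation survives conjugation or linear evolution of $f$. By (4), $f_i\prec G_{\kappa_i}$ implies $f_1\bar f_2f_3\prec G_{\kappa_1+\kappa_2+\kappa_3}$.

Let $\mathcal C_\kappa$ be the set of sums $\sum c_if_i$ with $\sum|c_i|\le1$ and $f_i\prec G_{\kappa_i}$, $\kappa_i\ge\kappa$. The indices of these classes also add under triple products.

**Lemma 1.** *Let $d\ge4$ and $f\in\mathcal C_\kappa$. Then*
$$
\sum_l|\hat f(l)|\le1,\qquad \|f\|^2\le(d/2\kappa)^{d/2},\qquad |f(r)|^2\le E(\kappa r^2),\tag{6}
$$
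*where $E$ is decreasing and*
$$
E(x)\le\min\left(1,\ 1/x,\ e^{-x+x^2/(2d)}\right).\tag{7}
$$

*Proof.* Let $\langle\cdot\rangle$ be the average over unit vectors $\mathbf n\in\mathbb R^d$, and set $E(x)=\langle e^{-x(1-n_1)}\rangle$. Then (7) follows from $\langle e^{xn_1}\rangle\le e^{x^2/(2d)}$ and $\langle(1-n_1)^{-1}\rangle=(d-2)/(d-3)$.

It suffices to prove (6) for $f\prec G_\kappa$. The first bound is immediate. Orthogonality gives $\|f\|^2\le\|G_\kappa\|^2=\frac12\Gamma(d/2)\kappa^{-d/2}$. The Cauchy-Schwarz inequality and the Hille-Hardy formula [16] give
$$
|f|^2\le\sum_lP_\kappa(l)e_l^2=e^{-\kappa r^2}\left\langle e^{\sqrt{\kappa^2-1}\,r^2n_1}\right\rangle\le E(\kappa r^2).\qquad\square
$$

### The perturbative series

Expand formally $\psi=\sum\epsilon^p\eta^q\psi_{pq}$, with $p+q=2m+1$. The terms solve
$$
(i\partial_t-\mathcal H)\psi_{pq}=-\sum_{\Sigma p_i=p,\ \Sigma q_i=q}\psi_{p_1q_1}\bar\psi_{p_2q_2}\psi_{p_3q_3},\tag{8}
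$$
where $\psi_{10}(0)=G_d$, $\psi_{01}(0)=G_1$, and all other initial values vanish.

Compare with the solution of $X'=X^3$,
$$
X(t)=\frac{\epsilon+\eta}{\sqrt{1-2t(\epsilon+\eta)^2}}=\sum\epsilon^p\eta^qX_{pq}(t).
$$
Each $X_{pq}$ is a multiple of $t^m$, with $X_{pq}\le2(8t)^m$. Induction on $p+q$ gives
$$
\psi_{pq}\prec X_{pq}\,G_{pd+q},\qquad (i\partial_t-\mathcal H)\psi_{pq}\prec X'_{pq}\,G_{pd+q}.\tag{9}
$$
The moments of $P_\kappa$ are polynomials in $\kappa$. Hence the series converges in the Schwartz space while $2t(\epsilon+\eta)^2<1$, and
$$
\sup_r\left|\psi(t)-e^{-it\mathcal H}\psi(0)\right|\le X(t)-X(0).
$$
This proves the lower bound in (3). It also shows that the wave bounces almost linearly for $t\ll\epsilon^{-2}$.

The same argument works in every $d\ge2$. The Gaussians $\epsilon e^{-r^2/\sigma^2}$ of [8], with $\sigma^2\le2$, therefore cannot collapse before $1/(2\epsilon^2)$.

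## III. Rigorous analysis

Throughout, $C$ and $c$ are positive constants depending only on $K$. We first take $\theta$ small and then $d$ large. The notation $f\lesssim g$ means $f\le e^{C'\sqrt d}g$ with $C'=C'(K,\theta)$. All estimates are uniform in $\epsilon$. Set
$$
\rho=1000K\theta,\qquad M=\lfloor1/\rho\rfloor .
$$
Any quantity $C\rho^2$ is then an arbitrarily small fraction of $\theta$.

### The cascade

Write $\epsilon=\Lambda^{-x}$ with $0<x\le K$. Let $n$ be the integer with $\frac1{10}\le n-x<\frac{11}{10}$, and put
$$
k=n+1,\quad b=\Lambda^{-(n-x)/(4n)},\quad a=\Lambda b,\quad T=\frac{a^2}{8\epsilon^2},\quad A=\epsilon(ab)^n.\tag{10}
$$
Thus $a=\epsilon\sqrt{8T}\in[1,\Lambda]$ and $b=\eta\sqrt{8T}$. Direct substitution gives
$$
\begin{gathered}
b\le\Lambda^{-1/(40n)},\qquad b^n\ge\Lambda^{-1/3},\qquad \Lambda^{3/2}\le T\le\Lambda^{2K+2},\\
A\ge\Lambda^{1/20},\qquad \epsilon a^n\le\Lambda,\qquad \epsilon a^{n-1}\le\Lambda^{-3/80}\ \text{ if } n\ge2 .
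\end{gathered}\tag{11}
$$
We will prove $t_c\le T$, which implies the upper bound in (3).

The bound (9) does not give convergence of the full series at time $T$. However, the sum over $q$ converges, because $\epsilon^p\eta^qX_{pq}\le2\epsilon a^{p-1}b^q$ and $b\le1/2$. Define $v_p=\sum_q\epsilon^p\eta^q\psi_{pq}$. On $[0,T]$,
$$
v_0\in4\eta\,\mathcal C_1,\qquad v_p\in4\epsilon a^{p-1}\mathcal C_{pd}\quad(p\ge1).\tag{12}
$$
So $|v_p|$ is bounded by the decreasing function $V_p(r)=4\epsilon a^{p-1}E(pdr^2)^{1/2}$.

For $r^2\ge\rho$ and $1\le p\le M$ we have $p\rho\le\min(pr^2,1)$. Since $\epsilon a^{p-1}\le\Lambda^p$, Eq. (7) gives
$$
V_p\le4e^{-d\min(pr^2,1)/5}\le4\Lambda^{-200K}.\tag{13}
$$
We also have
$$
V_p\le4e^{-dkr^2/2}\qquad\text{for } k<p\le M,\quad \rho\le r^2\le400\rho.\tag{14}
$$
For $p\ge3k$, this follows from (13). For $k<p<3k$, it follows from $\epsilon a^{p-1}\le\Lambda^{2(p-k)}$ and $E(pdr^2)^{1/2}\le e^{-dpr^2/2+C\rho^2d}$.

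By (11), the terms $v_0,\dots,v_n$ remain small. The next one grows to size $A\gg1$, as expressed by the following lemma, proved in the appendix.

**Lemma 2.** *Let $t_1=T/2$. For $4\rho\le r^2\le5\rho$,*
$$
\int_{t_1}^{t_1+\pi}\Big|\sum_{p=k}^Mv_p\Big|^2dt\ \ge\ A^2e^{-dkr^2-C\rho^2d}.
$$

### A bound obeyed by regular solutions

A dot will denote $r\partial_r$, and $ds=dr/r$. Let $J$ be a smooth, nondecreasing, eventually constant function of $r^2$ with $0\le J\le1$. Define
$$
\omega=r^3e^{dJ},\qquad \varphi=3+d\dot J,\qquad W=\ddot\varphi+(d-2-\varphi)\dot\varphi-\varphi(2d-4-\varphi).\tag{15}
$$
Assume $\varphi\le d/2$ and $|W|\le d^3$. Given $r_*\le d$, let $\Omega=\{r_*<r\le d:\ W<8\}$. Put $L=d^3$.

**Lemma 3.** *Let $y$ be a radial Schwartz solution on $[0,T]$ of $i\partial_ty=\mathcal Hy-|y|^2y+F$, where*
$$
|F|\le3|u|^2|y|+3|u||y|^2+|R|,\qquad (1+r)|u|\le\tfrac1{10},\qquad \|y\|^2\le d^d .
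$$
*Let $\mathcal M(t)=\int r^2\omega\,\mathrm{Im}(\bar y\dot y)\,ds$. Then, for $0\le t_0\le T-L$,*
$$
\begin{aligned}
&\int_{t_0}^{t_0+\pi}\Big(\sup_r\omega|y|^2+\int r^2\omega|y|^4ds\Big)dt\\
&\quad\le d^C\Big[e^{dJ(r_*)}+|\mathcal M(0)|+\sup_{t\le t_0+L}\Big(\int r^4\omega|R|^2ds+\int_\Omega\omega|y|^2ds\Big)\Big].
\end{aligned}\tag{16}
$$

The proof is in the appendix. It is the only place where the attractive sign of the nonlinearity matters.

We use two weights. The first is $J=0$ with $r_*=d$, for which $\Omega$ is empty. The second is defined by $J(0)=0$ and
$$
J'(r)=\left[2(k-\delta)r+32k^2r^3\right]\Xi(r^2/\rho),\qquad \delta=\frac{\theta}{100\rho}=\frac{10^{-5}}{K}.\tag{17}
$$
Here $\Xi$ is a fixed smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,300]$ and to $0$ on $[400,\infty)$. For small $\theta$ we have $J\le\min(kr^2,1/10)$, $\varphi\le d/2$ and $|W|\le Cd^2$.

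For $r^2\le300\rho$, the function $g=\varphi-3$ satisfies
$$
g\le3kdr^2,\qquad \dot g=2g+64dk^2r^4\le4g,\qquad \ddot g\ge0 .
$$
Therefore
$$
W\ge64(d-2)dk^2r^4-6(d-2)-3\varphi^2\ge d^2r^4-7d .
$$
With $r_*=(8/d)^{1/4}$, it follows that $\Omega\subset\{r^2\ge300\rho\}$ and $e^{dJ(r_*)}\lesssim1$.

Finally, (7) gives $e^{dJ}E(kdr^2)\le e^{-0.9\,\delta dr^2}$ for $r^2\le400\rho$. Beyond this radius $J$ is constant and $E$ decreases. Hence
$$
e^{dJ}E(kdr^2)\le1\ \text{ for all } r,\qquad e^{dJ}E(kdr^2)\le\Lambda^{-2}\ \text{ for } r^2\ge300\rho.\tag{18}
$$

### Proof of the theorem

Add to (2) a radial Schwartz function $f$. We require $\|f\|^2\le\rho^{d/2}$, and that the quantity $\mathcal M$ computed with $y=f$ have modulus at most $1$ for both weights. These conditions define a neighborhood of $f=0$.

Suppose that $t_c>T$, and set
$$
u=\sum_{p=0}^nv_p,\qquad v=\sum_{p=0}^Mv_p,\qquad y=\psi-u,\qquad w=\psi-v .
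$$
Then $y(0)=w(0)=f$ and $y-w=\sum_{p=k}^Mv_p$.

*Step 1: a first bound.* By (8), $y$ satisfies the equation of Lemma 3. The remainder $R$ is the sum of the products $v_{p_1}\bar v_{p_2}v_{p_3}$ with all $p_i\le n$ and $\sum p_i\ge k$.

Equations (6), (7), (11) and (12) give $(1+r)|u|\le8\eta+8n\epsilon a^{n-1}\le1/10$. They also give $R\in C\,\mathcal C_{kd}$ and, with conservation of the norm, $\|y\|^2\le d^d$.

For both weights, $\int r^4\omega|R|^2ds\lesssim1$. On $r\le d$ this follows from (18). On $r>d$ it follows from $\|R\|\le C$ and $r^4\omega\le e^dd^{7-d}r^d$. Lemma 3 with $J=0$ now yields
$$
\int_{t_0}^{t_0+\pi}\Big(\sup_rr^3|y|^2+\int r^5|y|^4ds\Big)dt\lesssim1,\qquad 0\le t_0\le T-L.\tag{19}
$$

*Step 2: the error equation.* The residual $\tilde R$ of $v$ in (1) is the sum of the products with all $p_i\le M$ and $\sum p_i>M$. By Lemma 1, $\|\tilde R\|^2\lesssim\Lambda^{6M}\rho^{d/2}$.

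The term $|w|^2w$ does not change $\|w\|$. Thus
$$
\frac{d}{dt}\|w\|^2\le2\int\left(|v|^2|w|^2+|v||w|^3\right)r^{d-1}dr+T\|\tilde R\|^2+\frac{\|w\|^2}{T}.
$$
Split the integral at $r^2=\rho$. In the inner part, use $\sum|v_p|\lesssim\Lambda^M$ and (19). In the outer part, (13) gives $|v|\le5\eta$ and $|w|\le|y|+4M\Lambda^{-200K}$. Since $\eta^2T=b^2/8\to0$, we obtain
$$
\frac{d}{dt}\|w\|^2\le\lambda\|w\|^2+\sigma,\qquad \lambda(t)=\frac2T+10\eta\sup_{r^2\ge\rho}|y|.\tag{20}
$$
Because $\Lambda^M\le e^{d/1000}$, the source obeys
$$
\int_0^{T-L}\sigma\,dt\lesssim T^2\Lambda^{6M}\rho^{d/2}\le e^{d/100}\rho^{d/2}.
$$
Moreover, (19) and $\eta\le\Lambda^{-1}$ show that $\int\lambda\,dt\le1$ on every subinterval of $[0,T-L]$ of length $L$.

*Step 3: the solution follows the cascade.* Let $t_*$ be the largest time in $[0,T-2L]$ such that $\int_0^{t_*}\lambda\,dt\le3$. Then $\int_0^{t_*+L}\lambda\,dt\le4$. Gronwall's inequality gives $\|w\|^2\le e^{d/50}\rho^{d/2}$ on $[0,t_*+L]$. On this interval,
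$$
\int_{r^2\ge4\rho}|w|^2ds\le(4\rho)^{-d/2}\|w\|^2\le e^{-d/2}.\tag{21}
$$

Now take the weight (17). On $\Omega$ we have $e^{dJ}V_p^2\le16$ for $k\le p\le M$. For $p=k$, use (11) and (18). For $p>k$, use (14), $J\le kr^2$, and monotonicity beyond $r^2=400\rho$. Together with (21), this gives $\int_\Omega\omega|y|^2ds\lesssim1$. Lemma 3 therefore yields
$$
\int_{t_0}^{t_0+\pi}\sup_r\omega|y|^2\,dt\lesssim1,\qquad 0\le t_0\le t_*.\tag{22}
$$

Since $J\ge\rho$ for $r^2\ge\rho$, it follows that
$$
\int_0^{t_*}\sup_{r^2\ge\rho}|y|\,dt\lesssim Te^{-d\rho/2}\le\Lambda^{2K+2-500K}.
$$
So $\int_0^{t_*}\lambda\,dt<3$, which forces $t_*=T-2L$.

*Step 4: contradiction.* Consider
$$
I=\int_{t_1}^{t_1+\pi}\int_{4\rho\le r^2\le5\rho}\omega|y-w|^2\,ds\,dt .
$$
Equations (21) and (22) give $I\lesssim1$. On this shell, however, $\omega\gtrsim e^{dkr^2-5\delta\rho d}=e^{dkr^2}\Lambda^{-1/20}$. Lemma 2 and (11) then give
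$$
I\gtrsim A^2\Lambda^{-1/20}e^{-C\rho^2d}\ge\Lambda^{1/30}.
$$
These bounds are incompatible for large $d$. Hence $t_c\le T$. $\square$

## IV. Summary of results and connections to AdS gravity

In high dimensions, delayed collapse occurs on a whole interval of amplitudes, extending exponentially far below those required for prompt collapse. At $\epsilon=\Lambda^{-K}$, the bounds (3) read
$$
\tfrac13\epsilon^{-2}\le t_c\le\tfrac18\epsilon^{-2-2/K}.
$$
The wave thus performs exponentially many bounces and then becomes singular. The exponent of the collapse time agrees with the AdS value of [5] up to $2/K$, and $K$ is arbitrary.

The proof also identifies a mechanism. The growth in Lemma 2 is carried by the resonant couplings $S^{i+h}_{i0h}$. Two excited particles collide, one drops into the condensate, and the other takes all the excitation energy. Couplings with one zero index also play a central role in the solvable cascades of [12].

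Each such step multiplies the central amplitude by roughly $ab\gg1$, while involving only a tiny part of the norm. The solution cannot depart from this cascade without blowing up, by Step 3. It cannot follow it either, by Step 4.

## V. Outlook

The limit $\epsilon\to0$ at fixed $d$ remains open. In Step 3 the growth rate of the error is exponentially small in $d$, but it must be integrated over a time of order $\epsilon^{-2}$. Going further seems to require following the cascade through an unbounded number of scales.

We have not computed $d_0$, and our constants make it very large. The upper bound uses the condensate in (2), so it does not apply to a single Gaussian. The theorem also does not locate the individual steps of $t_c(\epsilon)$ seen in [8]. It would be interesting to learn whether the same channel drives the collapses observed there for $d=7$.

## Appendix

### Resonant growth: proof of Lemma 2

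*Trees.* Iterating (8) writes $\psi_{pq}$ as a sum over ordered ternary trees. Each has $m=(p+q-1)/2$ internal vertices, $p$ pulse leaves and $q$ condensate leaves. The middle child of each vertex is the conjugated one.

Assign random mode numbers to a tree as follows. The leaves are independent, with laws $P_d$ for the pulse and $P_1$ for the condensate. A vertex whose children carry $(i,j,h)$ receives $l$ with probability $S^l_{ijh}$. Its detuning is $\Delta=l+j-i-h$.

The mode number at any vertex has law $P_\kappa$, where $\kappa$ is the sum of the Gaussian parameters of the leaves below it. The tree contributes to the $l$-th coefficient of $e^{it\mathcal H}\psi_{pq}(t)$ a fixed phase times
$$
\mathbb E\Big[\mathbf 1_{\{\text{root}=l\}}\int e^{2i\sum_\alpha\pm\Delta_\alpha t_\alpha}\prod_\alpha dt_\alpha\Big].
$$
The integral runs over the times in $[0,t]$ ordered as in the tree. If every $\Delta_\alpha$ vanishes, it is a positive constant times $t^m$. Otherwise its modulus is at most $t^{m-1}$, as one sees by integrating first at a detuned vertex.

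*Discarding trees.* We take $p=k$, so that $q\equiv n\pmod 2$. By (9), all terms with $q>n$ contribute at most $C\epsilon a^nb^{n+2}$ to any coefficient of $v_k$. There are boundedly many trees with $q\le n$. Their detuned parts contribute at most $C\epsilon a^n/T$.

From (5), $\mathbb E\,e^{sl}=[1-\frac{\kappa-1}2(e^s-1)]^{-d/2}$. For $\kappa\le Cd$, Chernoff's inequality therefore gives
$$
\mathbb P\left(|l-\mathbb El|\ge\beta d^2\right)\le2e^{-c\beta^2d},\qquad 0<\beta\le1.\tag{23}
$$
The mean detuning at a vertex is $d\kappa_2/2$, where $\kappa_2$ belongs to the middle child. Suppose that child is a pulse leaf or has one below it. The mean is then at least $d^2/2$, and (23) gives $\mathbb P(\Delta=0)\le8e^{-cd}$. The resonant parts of such trees contribute at most $C\epsilon a^ne^{-cd}$.

In each remaining tree, the $k$ pulse leaves span a binary subtree with $n$ branching vertices. Each of these vertices needs a condensate leaf in its middle slot. Since $q\le n$, the tree consists of exactly these $n$ vertices.

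All such trees have the same phase $i^n$, so by (4) their resonant parts cannot cancel. It suffices to bound one of them from below. We choose the chain in which each vertex has the children (previous vertex, condensate, pulse), starting from a pulse leaf.

*The chain.* Let $g_0=G_d$ and
$$
g_\alpha=e^{is_\alpha\mathcal H}\Big[(e^{-is_\alpha\mathcal H}g_{\alpha-1})\,\overline{(e^{-is_\alpha\mathcal H}G_1)}\,(e^{-is_\alpha\mathcal H}G_d)\Big].
$$
Then $\Phi(s):=g_n(0)=\mathbb E\,e^{2i\sum s_\alpha\Delta_\alpha}$. The probability that all vertices are resonant is
$$
\Pi=\pi^{-n}\int_{[-\pi/2,\pi/2]^n}\Phi(s)\,ds_1\cdots ds_n .
$$
All the functions involved are Gaussians $Be^{-\zeta r^2/2}$ with $|B|\le1$. The flow $e^{-is\mathcal H}$ acts on them by
$$
B\mapsto BD^{-d/2},\qquad \zeta\mapsto\frac{\zeta\cos s+i\sin s}{D},\qquad D=\cos s+i\zeta\sin s .
$$
It preserves $\mu=|B|^{-4/d}\,\mathrm{Re}\,\zeta$, which is a function of the norm.

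The pulse factor has $|B|^{-4/d}=1+(d^2-1)\sin^2s_\alpha$. Since $\zeta$ adds under products,
$$
\mu(g_\alpha)\ge\left[1+(d^2-1)\sin^2s_\alpha\right]\mu(g_{\alpha-1})+1+d .
$$
Put $\kappa=kd+n$ and $\tau_\alpha=d\,s_\alpha$. Iteration gives $\mu(g_n)\ge\kappa+cd|\tau|^2$. Also $g_n\prec G_\kappa$, and comparing the geometric ratios in (5) gives $\mathrm{Re}\,\zeta\le\kappa$ for $g_n$. Hence
$$
|\Phi|\le(1+c|\tau|^2)^{-d/4}.\tag{24}
$$

To expand near $\tau=0$, temporarily replace the pulse by $G_{1/\lambda}$ and put $s=\lambda\tau$. Written for $\lambda\zeta$, the flow formulas are analytic at $\lambda=0$. They give $\Phi=e^{-d\,\Theta(\tau,\lambda)/2}$, where $\Theta$ is analytic near $(0,0)$, is independent of $d$, and satisfies $\Theta(0,\lambda)=0$.

At $\lambda=0$ the flow is free and the condensate equals $1$. Expanding each pulse in plane waves gives
$$
e^{-\Theta(\tau,0)/2}=\mathbb E\exp\Big(i\sum_{\alpha=1}^n\tau_\alpha Z_\alpha(Z_0+\dots+Z_{\alpha-1})\Big),
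$$
with independent standard normal variables $Z_\alpha$. The coefficients of the $\tau_\alpha$ are centered and uncorrelated, with variances $\alpha$. Therefore
$$
\Theta(\tau,\lambda)=\sum_\alpha\alpha\,\tau_\alpha^2+O\left(|\tau|^3+\lambda|\tau|\right).
$$
Set $\lambda=1/d$ and rescale $\tau$ by $d^{-1/2}$. Dominated convergence, justified by (24), shows that $d^{3n/2}\Pi$ has a positive limit.

Now apply (23) at the root with $\beta=d^{-1/4}$. There is some $l=kd^2/4+O(d^{7/4})$ for which the chain is resonant and has root $l$ with probability at least $d^{-C}$. For this $l$,
$$
|\hat v_k(t_1,l)|\ge A\,d^{-C}-C\epsilon a^n\left(b^{n+2}+T^{-1}+e^{-cd}\right)\ge\tfrac12A\,d^{-C},\tag{25}
$$
where we used $A=\epsilon a^nb^n$ and (11).

*The profile of the mode.* As long as $e_l>0$, the function $g=-e_l'/(re_l)$ satisfies
$$
rg'=4l+d-d\,g+r^2g^2-r^2,\qquad g(0)=kd\,(1+o(1)).
$$
For $r^2\le5\rho$, the right side is negative at $g=kd(1+30k\rho)$. So $g$ stays below this value, and
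$$
e_l(r)\ge e^{-dkr^2/2-C\rho^2d}\qquad(r^2\le5\rho).\tag{26}
$$

*Conclusion.* For $t_1\le t\le t_1+\pi$, the second bound in (9) gives
$$
v_k(t)-e^{-i(t-t_1)\mathcal H}v_k(t_1)\in C\epsilon a^nT^{-1}\,\mathcal C_{kd},\qquad \epsilon a^nT^{-1}\le A/\Lambda .
$$
By Parseval's identity in time, the freely evolving term has $L^2(t_1,t_1+\pi)$ norm at least $|\hat v_k(t_1,l)|\,e_l(r)$.

On the shell $4\rho\le r^2\le5\rho$, the difference above is bounded using Lemma 1, and the terms $v_p$ with $p>k$ using (14). Together they are $\lesssim A\Lambda^{-1/20}e^{-dkr^2/2}$. This is negligible compared with the product of (25) and (26), which proves Lemma 2. $\square$

### The weighted Morawetz inequality: proof of Lemma 3

Consider the radial vector field $Y=r^{3-d}\omega$. Its divergence is $h=(\varphi+2)\,\omega r^{2-d}$, and $-Y'=(d-3-\varphi)\,\omega r^{2-d}$. The momentum balance for $y$ gives
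$$
-\frac{d\mathcal M}{dt}=\int\Big[-Y'|y_r|^2+\tfrac14|y|^2\Delta h+rY|y|^2+\tfrac12h|y|^4-\mathrm{Re}\,\bar F(2Yy_r+hy)\Big]r^{d-1}dr,
$$
where $\Delta$ is now the Laplacian. The boundary terms at the origin are $O(r^3)$ and vanish.

Put $z=\omega^{1/2}y$. After one integration by parts, the first term becomes $(d-3-\varphi)|\dot z|^2$ plus $|z|^2$ times
$$
\tfrac12(d-3-2\varphi)\dot\varphi+\tfrac14(d-3-\varphi)\varphi^2 .
$$
The second term becomes $|z|^2$ times
$$
\tfrac14\left[\ddot\varphi+(3\varphi+4-d)\dot\varphi+\varphi(\varphi+2)(\varphi+2-d)\right].
$$
These two coefficients add up to $W/4$. Thus
$$
-\frac{d\mathcal M}{dt}=\int\Big[(d-3-\varphi)|\dot z|^2+\Big(\frac W4+r^4\Big)|z|^2+\frac{\varphi+2}2r^2|y|^2|z|^2-2r^2\omega^{1/2}\,\mathrm{Re}\,\bar F(\dot z+z)\Big]ds.\tag{27}
$$
By the assumptions on $F$ and $u$, the last term has modulus at most
$$
|\dot z|^2+|z|^2+2r^4\omega|F|^2\le|\dot z|^2+|z|^2+\tfrac14r^4|z|^2+r^2|y|^2|z|^2+6r^4\omega|R|^2 .
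$$

Multiply (27) by $\chi(t)=(1-(t-t_0)^2/L^2)_+^{d^2}$ and integrate over $t\ge0$. Distinguishing whether the base of this power exceeds $1/e$, we find
$$
\chi'^2/\chi\le\chi+e^{-d^2/3}\chi^{1/2}.
$$
Since $\mathcal M=\int r^2\,\mathrm{Im}(\bar z\dot z)\,ds$, it follows that
$$
|\chi'\mathcal M|\le\int\Big[\chi|\dot z|^2+\tfrac14\chi r^4|z|^2+e^{-d^2/3}\chi^{1/2}r^4|z|^2\Big]ds .
$$
For $r\le1$, the last term is at most $\frac14\chi r^2|y|^2|z|^2+e^{-2d^2/3}r^6\omega$. Its integral over $r\ge1$ is at most $e^{d-d^2/3}\|y\|^2\le1$.

Using $3\le\varphi\le d/2$, we arrive at
$$
\begin{aligned}
&\iint\chi\Big[|\dot z|^2+\Big(\frac W4-1+\frac{r^4}2\Big)|z|^2+\frac54r^2|y|^2|z|^2\Big]ds\,dt\\
&\qquad\le|\mathcal M(0)|+CL\Big(1+\sup_{t\le t_0+L}\int r^4\omega|R|^2ds\Big).
\end{aligned}
$$
The coefficient of $|z|^2$ is at least $1$ wherever $W\ge8$ or $r\ge d$. In the remaining region, add $d^3|z|^2$ to both integrands. On $\Omega$ this produces the last term of (16). On $r\le r_*$ use
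$$
d^3|z|^2\le\tfrac14r^2|y|^2|z|^2+d^6r^{-2}\omega,\qquad \int_{r\le r_*}r^{-2}\omega\,ds\le r_*e^{dJ(r_*)} .
$$
Finally, $\chi\ge1/2$ on $[t_0,t_0+\pi]$, and $\sup_r|z|^2\le\int(|\dot z|^2+|z|^2)\,ds$. This proves (16). $\square$
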